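\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
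\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bR}{\mathbf R}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\RHom}{\mathbf R\mathcal Hom}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}

\title{On $K$-Regularity and the Number of Defining Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shen proved that a $K_2$-regular affine local complete intersection in characteristic zero is regular. We extend this to all affine varieties, with a bound that does not involve the dimension: a variety of codimension $c$ whose ideal is locally generated by $c+\delta$ elements is regular as soon as it is $K_m$-regular for $m=\max\{2,\delta+1\}$. Moreover, $K_2$-regularity suffices if the singular locus has codimension at least $3\delta-1$. The main tool is a vanishing theorem for the Hodge filtration on local cohomology.
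\end{abstract}

\subjclass[2020]{14B05, 14B15, 19E08}
\keywords{$K$-regularity, Vorst's conjecture, Du Bois complex, local cohomology, analytic deviation}

\maketitle
\tableofcontents

The base field $k$ has characteristic zero. Varieties are reduced, separated and of finite type over $k$.

\section{Introduction}

A scheme $X$ is called \emph{$K_m$-regular} when $K_m(X)\to K_m(X\times\Aff^r)$ is bijective for every $r$. The condition becomes stronger as $m$ grows, and regular varieties satisfy it for all $m$. Vorst \cite{Vo} conjectured that a $K_{d+1}$-regular affine variety of dimension $d$ is regular, and Corti\~nas, Haesemeyer and Weibel \cite{CHW} proved this. For local complete intersections, Shen \cite[Theorem 5.1]{Sh} discovered that the dimension is irrelevant: $K_2$-regularity already implies regularity.

In this paper we show that the dimension is irrelevant for every affine variety. The index needed is controlled by how far the variety is from being a local complete intersection.

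Fix a closed embedding of $X$ in a smooth affine variety $Y$, with ideal $I$. For a point $x\in X$, not necessarily closed, let $\ell(I_x)=\dim\bigoplus_n I_x^n/\fm_xI_x^n$ be the analytic spread of $I_x$. The \emph{analytic deviation} is defined by
\[
\delta_x=\ell(I_x)-\hgt I_x,\qquad \delta(X)=\max_{x\in X}\delta_x .
\]
If $\mu(I_x)$ denotes the minimal number of generators of $I_x$, then
\begin{equation}\label{eq:delta}
0\le\delta_x\le\min\{\mu(I_x)-\hgt I_x,\ \dim\cO_{X,x}\}.
\end{equation}
Thus $\delta(X)\le\delta$ if $X$ has pure codimension $c$ and $I$ is locally generated by $c+\delta$ elements.

\begin{introthm}\label{thm:A}
Let $X$ be an affine variety. If $X$ is $K_m$-regular for some $m\ge\max\{2,\delta(X)+1\}$, then $X$ is regular.
\end{introthm}

By \eqref{eq:delta}, this contains both Shen's theorem and Vorst's conjecture in positive dimension. It follows from a more precise statement about the singular locus.

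\begin{introthm}\label{thm:B}
Let $X$ be a $K_m$-regular affine variety, with $m\ge2$. Let $\eta$ be the generic point of an irreducible component of $X_{\sing}$, and let $d=\dim\cO_{X,\eta}$. Then
\[
\max\{4,\,2m-2\}\ \le\ d\ \le\ 3\delta_\eta-m .
\]
\end{introthm}

The upper bound is the main point. For $m=2$, we obtain Shen's criterion with the same index and under weaker hypotheses.

\begin{introcor}\label{cor:C}
A $K_2$-regular affine variety $X$ is regular in each of the following cases:
\begin{enumerate}
\item $\delta(X)\le1$, for instance if $X$ is locally an almost complete intersection;
\item $\codim X_{\sing}\ge3\delta(X)-1$;
\item $\dim X\le3$.
\end{enumerate}
\end{introcor}

\begin{example*}
Let $X\subset\Aff^{16}_\CC$ be the cone over the spinor tenfold. It has dimension $11$ and an isolated singularity. Its ideal is generated by ten quadrics, which satisfy a quadratic relation, so $\delta(X)\le9-5=4$. By Corollary \ref{cor:C}(2), $X$ is not $K_2$-regular. Vorst's bound only shows that it is not $K_{12}$-regular.
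\end{example*}

Several results beyond local complete intersections were known. Haesemeyer and Weibel \cite{HW} showed that $K_2$-regular affine varieties are normal, and asked whether $K_2$-regular affine surfaces are regular. Among affine varieties, regularity is detected by $K_2$ in the toric case, by Haesemeyer and Henderson-Walshe \cite{HH}, and by $K_1$ for finite quotient singularities, by Satriano and Shen \cite{SS}. The examples in \cite{SS} also show that Theorem \ref{thm:A} fails for projective varieties.

The bound in Theorem \ref{thm:A} is optimal for $\delta(X)\le1$. We do not decide whether $K_2$-regularity suffices for all affine varieties; see Section \ref{sec:questions}.

\medskip

As in \cite{Sh}, we start from the description of $K$-regularity in terms of the cotangent complex and the Du Bois complexes, due to Corti\~nas, Haesemeyer, Walker and Weibel \cite{CHWW}. The argument of \cite{Sh} then uses vanishing theorems for the Du Bois complexes that are special to local complete intersections. We work instead with the Hodge filtration on local cohomology, studied by Musta\c{t}\u{a} and Popa \cite{MP}, and prove the following.

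\begin{introthm}\label{thm:D}
Let $X$ be a closed subvariety of a smooth irreducible complex affine variety $Y$ of dimension $N$. If $X$ is $K_m$-regular, with $m\ge0$, then for every closed point $x\in X$ and every $p$,
\[
H^j_x\big(\Gr^F_p\bR\Gamma_X\cO_Y\big)=0\quad\text{for } j\le\min\{N-1,\ N-2p+m\}.
\]
\end{introthm}

The equations of $X$ act on $\Gr^F_\bullet\bR\Gamma_X\cO_Y$ with degree $-1$, and we apply Theorem \ref{thm:D} to the resulting Koszul complexes. If the upper bound in Theorem \ref{thm:B} fails at a point where $X$ is not a complete intersection, one of these complexes produces a nonzero class in higher local cohomology, and the next one forces this class to vanish. Thus $X$ is a complete intersection there, and Shen's theorem applies. The lower bound is proved separately, by a discriminant computation over a Noether normalization.

\section{Preliminaries}

\subsection{Background in \texorpdfstring{$K$}{K}-regularity}

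Write $\LL^p_{X/k}$ for the $p$-th derived exterior power of the cotangent complex, $\DB^p_{X/k}$ for the $p$-th Du Bois complex, and
\[
C^p_{X/k}=\Cone(\LL^p_{X/k}\to\DB^p_{X/k}).
\]
We omit the base field when it is $\CC$. By \cite[Theorems 0.1 and 0.4]{CHWW}, in the form given in \cite[Remark 2.9]{Sh}, an affine variety $X$ is $K_m$-regular if and only if $\cH^jC^p_{X/\QQ}=0$ whenever $j\ge p-m$. We need the following standard variant; compare \cite[Section 4]{CHW}.

\begin{lemma}\label{lem:K}
An affine variety $X$ over $k$ is $K_m$-regular if and only if
\begin{equation}\label{eq:C}
\cH^jC^p_{X/k}=0\quad\text{whenever } j\ge p-m .
\end{equation}
For any field extension $k\subset k'$, $X$ is $K_m$-regular if and only if $X_{k'}$ is.
\end{lemma}

\begin{proof}
The complex $C^p_{X/\QQ}$ has a finite filtration whose top quotient is $C^p_{X/k}$ and whose other graded pieces are $\Omega^i_{k/\QQ}\otimes_kC^{p-i}_{X/k}$ for $1\le i\le p$; see \cite[Lemma 2.11]{Sh}. So \eqref{eq:C} implies the vanishing over $\QQ$, and the converse follows by induction on $p$. For the last assertion, use $C^p_{X_{k'}/k'}\simeq C^p_{X/k}\otimes_kk'$.
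\end{proof}

In particular, a $K_m$-regular complex affine variety satisfies
\begin{gather}
\cH^q\DB^p_X=0\quad\text{for } q\ge\max\{1,p-m\},\label{eq:higher}\\
\Omega^p_X\to\cH^0\DB^p_X\ \text{ is surjective for } p\le m.\label{eq:onto}
\end{gather}
The sheaves $\cH^0\DB^p_X$ are always torsion-free \cite{HJ}. We use three more facts about affine varieties:
\begin{itemize}
\item $K_m$-regularity passes to localizations of the coordinate ring \cite[1.9]{Vo};
\item $K_2$-regularity implies normality \cite[Theorem 0.1]{HW};
\item a $K_2$-regular local complete intersection is regular \cite[Theorem 5.1]{Sh}.
\end{itemize}

\subsection{The Hodge filtration on local cohomology}

Let $i\colon X\hookrightarrow Y$ be a closed embedding of complex varieties, with $Y$ smooth and irreducible of dimension $N$. We use mixed Hodge modules \cite{Sa1,Sa2}, with the conventions of \cite{MP} for filtered left $\mathcal D$-modules. Put
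\[
\cK=i_*i^!\QQ^H_Y[N],\qquad \cM^j=\cH^j(\cK).
\]
We regard $\cK$ as a bounded complex of mixed Hodge modules on $Y$ supported on $X$. Its underlying complex is $\bR\Gamma_X\cO_Y$, so $\cM^j=\cH^j_X(\cO_Y)$. The functors $\Gr^F_p$ are exact on mixed Hodge modules, and $F_p\cM^j=0$ for $p<0$.

If a mixed Hodge module $\cM$ is supported on the zero locus of a function $f$, then by \cite[Lemme 3.2.6]{Sa1}
\begin{equation}\label{eq:lower}
f\cdot F_p\cM\subset F_{p-1}\cM .
\end{equation}
Where $X$ is smooth of codimension $c$, with normal bundle $\cN$, only $\cM^c$ is nonzero and its Hodge filtration is given by the order of the pole. There we have
\begin{equation}\label{eq:smooth}
\Gr^F_p\cM^c\simeq S^p\cN\otimes\det\cN,
\end{equation}
and the map $\Gr^F_p\to\Gr^F_{p-1}$ induced by $f\in I$ is contraction with $df\in\cN^\vee$.

Finally, by \cite[Proposition 13.1]{MP},
\begin{equation}\label{eq:dual}
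\DB^p_X\simeq\RHom_{\cO_Y}\big(\Gr^F_{p-N}\DR(\cK),\omega_Y\big)[p].
\end{equation}
On the smooth locus of $X$ this is the usual duality between forms of complementary degrees. In particular, on that locus the transpose of exterior multiplication by a $1$-form on the de Rham complex is, up to sign, exterior multiplication on $\Omega_X^\bullet$.

\subsection{Reduction to isolated singularities}

Most of the work takes place in the following situation.

\begin{setting}\label{setting}
$X$ is a normal irreducible complex affine variety of dimension $d$, with exactly one singular point $x$, and $X$ is $K_m$-regular for some $m\ge2$. It has codimension $c\ge1$ in a smooth irreducible affine variety $Y$ of dimension $N=c+d$. We are given $r=c+\delta$ functions
\[
f_1,\dots,f_r\in I\cap\fm_{Y,x}^2
\]
whose classes generate the conormal bundle of $X\smallsetminus\{x\}$. We write $R=\cO_{X,x}$, with maximal ideal $\fm$ and punctured spectrum $U$. Normality gives $d\ge2$ and $H^0(U,\cO_U)=R$.
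\end{setting}

\begin{lemma}\label{lem:reduction}
Under the hypotheses of Theorem \ref{thm:B}, there is an instance of Setting \ref{setting} with the same $m$ and $d$, and with $\delta=\delta_\eta$.
\end{lemma}

\begin{proof}
The variety $X$ is normal. Choose $u_1,\dots,u_s\in\cO(Y)$ whose images form a transcendence basis of $k(\eta)$ over $k$. Invert the nonzero elements of $k[u_1,\dots,u_s]$, and replace $k$ by $k(u_1,\dots,u_s)$. Then $\eta$ becomes a closed point, and $X$ remains $K_m$-regular.

Since $k(\eta)$ is infinite, $I_\eta$ has a reduction generated by $r=\ell(I_\eta)$ elements $f_1,\dots,f_r$ \cite{NR}. After shrinking $Y$, these generate a reduction of $I$, and $\eta$ is the only singular point of $X$. At any other point of $X$, the ideal $I$ is generated by a regular sequence, so it has no proper reduction \cite{NR}. Hence the $f_i$ generate $I$ at such a point.

These data are defined over a finitely generated subfield of $k$, which we embed in $\CC$. By Lemma \ref{lem:K}, the resulting complex variety is $K_m$-regular. Pick one of its singular points $x$, and shrink around it. If some $f_i$ is not in $\fm_{Y,x}^2$, replace $Y$ by the hypersurface $f_i=0$, which is smooth near $x$, and discard $f_i$. This lowers both $r$ and $c$ by one. After finitely many steps all the remaining $f_i$ lie in $\fm^2_{Y,x}$, and $c\ge1$ because $X$ is singular.
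\end{proof}

In Setting \ref{setting}, the modules $\cM^j$ vanish for $j<c$ and are supported at $x$ for $j>c$. The weights on the link of $x$ restrict their Hodge filtration.

\begin{lemma}\label{lem:weights}
In Setting \ref{setting}, let $c<j\le N-2$. If $\dim_\CC\Gr^F_p\cM^j=1$, then $2p\le N-j-1$.
\end{lemma}

\begin{proof}
Let $H=H^{N-j}_x(X^{\mathrm{an}},\QQ)$, which is the cohomology of the link of $x$ in degree $N-j-1$. This degree is less than $d$, so the weights of $H$ are at most $N-j-1$ by semipurity \cite{St}, \cite[Section 6.2]{PS}.

The cohomology modules of $\QQ^H_X$ in degrees less than $d$ are supported at $x$, so the one in degree $N-j$ is the direct image of $H$. The dual of $\cK$ is $i_*\QQ^H_X[N](N)$. Hence $\cM^j\simeq\cH^N_x(\cO_Y)\otimes H^\vee$, and
\[
\Gr^F_p\cM^j\simeq\bigoplus_{a\ge0}S^a(T_xY)\otimes(\Gr_F^{p-a}H_\CC)^\vee .
\]
As $N\ge2$, the hypothesis forces $\Gr^p_FH_\CC\neq0$ and $\Gr^{p'}_FH_\CC=0$ for $p'<p$. So some Hodge type $(p,q)$ occurs in $H$. The type $(q,p)$ occurs too, whence $q\ge p$. Therefore $2p\le p+q\le N-j-1$.
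\end{proof}

\section{A vanishing theorem for the Hodge filtration}

In this section we prove Theorem \ref{thm:D}. We recover $\Gr^F_p\cK$ from the graded de Rham complexes by the usual Koszul duality between symmetric and exterior algebras. Chen, Dirks and Olano \cite{CDO} use a related duality to compare the Hodge and Ext filtrations.

\begin{proof}[Proof of Theorem \ref{thm:D}]
We may assume $p\ge0$. Put $\cB_p=\RHom_{\cO_Y}(\Gr^F_p\cK,\cO_Y)$. By local duality, it is enough to show that
\begin{equation}\label{eq:B}
\cH^n\cB_p=0\quad\text{for } n\ge\max\{1,2p-m\}.
\end{equation}

Write $D_b=\Gr^F_{b-N}\DR(\cK)$. This is the total complex with terms $\omega_Y\otimes\bigwedge^lT_Y\otimes\Gr^F_{b-l}\cK[l]$, and it is acyclic for $b<0$. Consider
\[
G=\bigoplus_{a\ge0}S^aT_Y\otimes D_{p-a},
\]
and add to its differential the Koszul differential
\[
S^aT_Y\otimes{\textstyle\bigwedge^l}T_Y\to S^{a+1}T_Y\otimes{\textstyle\bigwedge^{l-1}}T_Y .
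\]
In local coordinates $y_i$, the latter is $\sum_i\partial_{y_i}\otimes(dy_i\wedge-)$. It is exact for each fixed value of $a+l>0$. Filtering by $a+l$, we see that the inclusion $\omega_Y\otimes\Gr^F_p\cK\to G$ is a quasi-isomorphism.

Now filter $G$ by $a$ and dualize. By \eqref{eq:dual}, we obtain a spectral sequence
\[
E_1^{b,q}=S^{p-b}\Omega^1_Y\otimes\cH^q\DB^b_X\implies\cH^{b+q}\cB_p,\qquad 0\le b\le p .
\]
By \eqref{eq:higher}, a nonzero term with $q>0$ has $q\le b-m-1$, hence $b+q\le2p-m-1$. If $p>m$, the terms with $q=0$ also have $b\le p\le 2p-m-1$, and \eqref{eq:B} follows.

Suppose that $p\le m$. Then $\DB^b_X$ is a sheaf for $b\le p$, and $\cH^n\cB_p$ is the cohomology of the row
\begin{equation}\label{eq:row}
S^p\Omega^1_Y\otimes\DB^0_X\to S^{p-1}\Omega^1_Y\otimes\DB^1_X\to\cdots\to\DB^p_X,
\end{equation}
placed in degrees $0,\dots,p$. Up to sign, the maps are obtained by polarizing the symmetric factor and taking the exterior product. Indeed, this holds on the smooth locus, and the sheaves are torsion-free.

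Let $V=\Omega^1_Y|_X$. Since $X$ is affine, we may represent its cotangent complex by a complex $\LL$ of projective $\cO_X$-modules in degrees $\le0$, whose term in degree zero is $V$. In characteristic zero, $\bigwedge^b\LL$ represents $\LL^b_X$. The total complex $\mathcal S$ of
\[
S^pV\to S^{p-1}V\otimes\LL\to\cdots\to{\textstyle\bigwedge^p}\LL
\]
is the $p$-th symmetric power of $\Cone(V\to\LL)[-1]\simeq(\LL/V)[-1]$. The last complex lies in degrees $\le0$, so $\cH^n\mathcal S=0$ for $n\ge1$.

The maps $\bigwedge^b\LL\to\Omega^b_X\to\DB^b_X$ give a morphism from $\mathcal S$ to \eqref{eq:row}. Its cone is filtered with graded pieces $S^{p-b}V\otimes C^b_X[-b]$. By \eqref{eq:C}, these have no cohomology in degrees $\ge2b-m$. Thus the cone has none in degrees $\ge2p-m$, which proves \eqref{eq:B}.
\end{proof}

\section{\texorpdfstring{$K$}{K}-regular singularities with few equations}

This section proves the main step towards the upper bound in Theorem \ref{thm:B}.

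\begin{proposition}\label{prop:upper}
In Setting \ref{setting}, if $\delta\le d-2$, then $d+m\le3\delta$.
\end{proposition}

Let $W=\CC^r$, with basis $e_1,\dots,e_r$. Let $\cM$ be a mixed Hodge module supported on $X$. By \eqref{eq:lower}, the sheaves $\Gr^F_p\cM$ are $\cO_X$-modules, and the $f_i$ induce commuting maps $\Gr^F_p\cM\to\Gr^F_{p-1}\cM$. We form the Koszul complex
\[
\Phi_p(\cM)=\big[\Gr^F_p\cM\to W\otimes\Gr^F_{p-1}\cM\to\cdots\to{\textstyle\bigwedge^r}W\otimes\Gr^F_{p-r}\cM\big],
\]
placed in degrees $0,\dots,r$, with differential $\sum_i(e_i\wedge-)\otimes f_i$. It is an analogue, in dual form, of the approximation complexes of Herzog, Simis and Vasconcelos \cite{HSV}. The functor $\Phi_p$ is exact. By taking total complexes, it extends to the bounded derived category of mixed Hodge modules supported on $X$.

From now on we take stalks at $x$. Put
\[
Q_p=\bigoplus_{a=1}^p{\textstyle\bigwedge^{p-a}}W\otimes\Gr^F_a\cM^{c+a}.
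\]
By \eqref{eq:lower}, this $R$-module is annihilated by $\fm$.

\begin{lemma}\label{lem:Phi}
For every $p\ge0$, the following hold.
\begin{enumerate}
\item $H^j_x\Phi_p(\cK)=0$ for $j\le\min\{N-1,N-2p+m\}$.
\item View the normal bundle $\cN$ of $U$ as a subbundle of $W_U=W\otimes\cO_U$ by means of $(df_1,\dots,df_r)$. Then
\[
\Phi_p(\cK)|_U\simeq{\textstyle\bigwedge^p}(W_U/\cN)\otimes\det\cN\,[-c-p].
\]
\item There is an exact sequence of $R$-modules
\[
{\textstyle\bigwedge^p}W\otimes F_0\cM^c\to H^{c+p}\Phi_p(\cK)\to Q_p\to0,
\]
whose first map restricts on $U$ to the natural projection.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The complex $\Phi_p(\cK)$ is filtered with graded pieces $\bigwedge^bW\otimes\Gr^F_{p-b}\cK[-b]$ for $b\ge0$. Apply Theorem \ref{thm:D} to each of them.

(2) By \eqref{eq:smooth}, the restriction of $\Phi_p(\cK)[c]$ to $U$ is the tensor product of $\det\cN$ with
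\[
S^p\cN\to W_U\otimes S^{p-1}\cN\to\cdots\to{\textstyle\bigwedge^p}W_U .
\]
This is the standard resolution of $\bigwedge^p(W_U/\cN)$.

(3) Consider the triangle $\cM^c[-c]\to\cK\to\cT\xrightarrow{+1}$, where $\cT=\tau_{>c}\cK$. Since $\cT$ vanishes away from $x$, we have $\cT\simeq i_{x*}i_x^!\cT$. So $\cT$ is represented by a complex of mixed Hodge modules supported at $x$. On each of these, \eqref{eq:lower} and $f_i\in\fm_{Y,x}^2$ give $f_iF_a\subset F_{a-2}$. The Koszul differential of $\Phi_p(\cT)$ therefore vanishes, and
\[
H^{c+p}\Phi_p(\cT)=\bigoplus_b{\textstyle\bigwedge^b}W\otimes\Gr^F_{p-b}\cH^{c+p-b}(\cT)=Q_p .
\]
As $F_{-1}\cM^c=0$, the complex $\Phi_p(\cM^c[-c])$ ends with $\bigwedge^pW\otimes F_0\cM^c$ in degree $c+p$. The assertion now follows from the long exact sequence of the triangle.
\end{proof}

\begin{lemma}\label{lem:notci}
No $c$ of the functions $f_i$ generate the conormal bundle of $U$.
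\end{lemma}

\begin{proof}
Suppose that $f_1,\dots,f_c$ do, and let $Z\subset\Spec\cO_{Y,x}$ be their zero scheme. By Nakayama's lemma, $Z$ coincides with $\Spec R$ near each point of $U$. So $U$ is open and closed in $Z\smallsetminus\{x\}$. Since $Z$ is cut out by $c\le N-2$ equations in a regular local scheme of dimension $N$, Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA} says that $Z\smallsetminus\{x\}$ is connected. Hence it equals $U$.

It follows that $Z$ is a generically reduced complete intersection, so it is reduced and equals $\Spec R$. Thus $X$ is a $K_2$-regular affine local complete intersection. By Shen's theorem it is regular, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Suppose that $3\delta\le d+m-1$.

\smallskip
\noindent\emph{Step 1: $Q_\delta$ is one-dimensional.} Our two inequalities say that
\[
r+1\le\min\{N-1,\ N-2\delta+m\}.
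\]
By Lemma \ref{lem:Phi}(1), $H^j_x\Phi_\delta(\cK)$ vanishes for $j=r,r+1$. The bundle $W_U/\cN$ has rank $\delta$, so Lemma \ref{lem:Phi}(2) gives $\Phi_\delta(\cK)|_U\simeq\cO_U[-r]$. Therefore
\[
H^r\Phi_\delta(\cK)\simeq H^0(U,\cO_U)=R .
\]
By Lemma \ref{lem:Phi}(3), we get $Q_\delta\simeq R/J$. Here $J$ is generated by the functions
\[
\langle s,\,df_{i_1}\wedge\cdots\wedge df_{i_c}\rangle,\qquad s\in F_0\cM^c,
\]
where $s$ is viewed on $U$ as a section of $\det\cN$. If one of these functions were a unit, then $f_{i_1},\dots,f_{i_c}$ would generate $\cN^\vee$, contrary to Lemma \ref{lem:notci}. So $Q_\delta$ is nonzero, cyclic and annihilated by $\fm$. In particular $\delta\ge1$.

\smallskip
\noindent\emph{Step 2: $d\ge3\delta+1$.} For $1\le a<\delta$ we have $0<\delta-a<r$, hence $\dim\bigwedge^{\delta-a}W\ge2$. By Step 1, only the summand with $a=\delta$ contributes to $Q_\delta$, so
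\begin{equation}\label{eq:class}
\dim_\CC\Gr^F_\delta\cM^r=1 .
\end{equation}
Lemma \ref{lem:weights} gives $2\delta\le N-r-1=d-\delta-1$.

\smallskip
\noindent\emph{Step 3: $Q_{\delta+1}=0$.} By Step 2 and $m\ge2$, we have $3\delta+3\le d+m$. Consequently
\[
r+1\le\min\{N-1,\ N-2(\delta+1)+m\}.
\]
By Lemma \ref{lem:Phi}(2), the complex $\Phi_{\delta+1}(\cK)$ is acyclic on $U$. So Lemma \ref{lem:Phi}(1) gives
\[
H^{r+1}\Phi_{\delta+1}(\cK)=H^{r+1}_x\Phi_{\delta+1}(\cK)=0,
\]
and $Q_{\delta+1}=0$ by Lemma \ref{lem:Phi}(3). But $W\otimes\Gr^F_\delta\cM^r$ is a summand of $Q_{\delta+1}$. This contradicts \eqref{eq:class}.
\end{proof}

\section{\texorpdfstring{$K$}{K}-regular singularities of small dimension}

We turn to the lower bound, in which the equations $f_i$ play no role.

\begin{proposition}\label{prop:lower}
In Setting \ref{setting}, we have $d\ge\max\{4,2m-2\}$.
\end{proposition}

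We compare K\"ahler forms with the forms on a Noether normalization. For forms of top degree, comparisons of K\"ahler and regular forms in this spirit go back to Kunz and Waldi \cite{KW}; see also \cite{He}. To treat forms of degree just above $d/2$, we use the following combination of the St\"uckrad--Vogel surjectivity criterion \cite{SV} and Goto's structure theorem for maximal Buchsbaum modules \cite{Go}.

\begin{theorem}[St\"uckrad--Vogel, Goto]\label{thm:Goto}
Let $T=\CC[[t_1,\dots,t_d]]$, and let $M$ be a finite $T$-module of dimension $d$. Suppose that the natural map from the Koszul cohomology $H^j(t;M)=\operatorname{Ext}^j_T(\CC,M)$ to $H^j_{(t)}(M)$ is surjective for all $j<d$. Then $M$ is a direct sum of copies of the syzygy modules $\Syz_j$ of the residue field, with $\depth M\le j\le d$.
\end{theorem}

Here $\Syz_j$ is the cokernel of the Koszul map $\bigwedge^{j+1}T^d\to\bigwedge^jT^d$. For $j\ge1$ it has rank $\binom{d-1}{j-1}$, and $\Syz_d=T$.

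Choose generators $t_1,\dots,t_d$ of a minimal reduction of $\fm$. The completion $\widehat R$ is a normal domain, finite over $T=\CC[[t_1,\dots,t_d]]$. Let $L_0\subset L$ be the fraction fields of $T$ and $\widehat R$. Let $v$ be the valuation of $L_0$ given by the order of a power series. The $dt_i$ form a basis of $\Omega^1_R\otimes_RL$. For a form with coefficients in $L$, put
\[
\nu\Big(\sum_\alpha g_\alpha\,dt_\alpha\Big)=\min_{\alpha,w}w(g_\alpha),
\]
where $\alpha$ runs over increasing multi-indices and $w$ runs over the $\QQ$-valued valuations of $L$ that restrict to $v$.

\begin{lemma}\label{lem:bounded}
We have $\nu\ge0$ on the image of $\Omega^p_R\otimes_R\widehat R$, for every $p$.
\end{lemma}

\begin{proof}
Each $w$ is nonnegative on $\widehat R$. So it suffices to show that $w(\partial g/\partial t_i)\ge0$ for $g\in\fm$. The derivation $\theta=t_1\,\partial/\partial t_i$ satisfies $v(\theta h)\ge v(h)$ for $h\in T$, hence for $h\in L_0$. The residue characteristic is zero, so the completion of $L$ at $w$ is contained in a field obtained from the completion of $L_0$ by an unramified extension and a root of $t_1$. The inequality persists under both operations. Thus $w(\theta g)\ge w(g)$. Finally, $w(g)\ge1=w(t_1)$, because $g$ is integral over $(t_1,\dots,t_d)$.
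\end{proof}

\begin{lemma}\label{lem:disc}
Let $d/2<p\le d$. Let $P\subset\Omega^p_R\otimes_RL$ be a finite free $T$-submodule containing the image of $\Omega^p_R\otimes_R\widehat R$. Then $\nu$ takes a negative value on $P$.
\end{lemma}

\begin{proof}
Consider the nondegenerate $L_0$-bilinear form
\[
\Big(\sum g_\alpha\,dt_\alpha,\ \sum h_\alpha\,dt_\alpha\Big)\mapsto\sum\operatorname{Tr}_{L/L_0}(g_\alpha h_\alpha),
\]
and let $\Delta\in L_0^\times$ be its determinant in a basis of $P$. If $\nu\ge0$ on $P$, then $v(\Delta)\ge0$. We show that $v(\Delta)<0$.

Let $\fp\subset T$ be a prime of height one, and let $\rho_\fp$ be the length of $(\Omega^1_{\widehat R/T})_\fp$ over $T_\fp$. This is also the order at $\fp$ of the discriminant of $\widehat R$ over $T$. So the lattice $\bigoplus_\alpha\widehat R_\fp\,dt_\alpha$ has discriminant of order $\binom dp\rho_\fp$.

The inclusion $\bigoplus_i\widehat R_\fp\,dt_i\subset\Omega^1_R\otimes_R\widehat R_\fp$ is a map of free $\widehat R_\fp$-modules of rank $d$, with colength $\rho_\fp$. Taking determinants shows that its $p$-th exterior power has colength $\binom{d-1}{p-1}\rho_\fp$. Since $P_\fp$ contains $\Omega^p_R\otimes_R\widehat R_\fp$, we obtain
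\[
\ord_\fp\Delta\le\left(\binom dp-2\binom{d-1}{p-1}\right)\rho_\fp=\binom dp\Big(1-\frac{2p}d\Big)\rho_\fp\le0 .
\]
Hence $\Delta^{-1}\in T$. As $\widehat R$ is normal and not regular, purity of the branch locus gives $\rho_\fp>0$ for some $\fp$. So $\Delta^{-1}$ is not a unit, and $v(\Delta)<0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Suppose that $d\le\max\{3,2m-3\}$, and put $p=\lfloor d/2\rfloor+1$. Then $2\le p\le m$. By \eqref{eq:higher}, $\DB^b_X$ is a sheaf for $b\le p+1$. Let $M$ and $M_+$ be the stalks of $\DB^p_X$ and $\DB^{p+1}_X$ at $x$. We will construct a free module that contradicts Lemma \ref{lem:disc}.

\smallskip
\noindent\emph{Step 1: $M$ and $M_+$ are generated by K\"ahler forms.} For $M$ this is \eqref{eq:onto}. If $d=2$, then $M_+=0$. If $d\ge4$, then $p+1\le m$, and \eqref{eq:onto} applies again. If $d=3$, all the $\DB^b_X$ are sheaves, so their analytifications form a resolution of the constant sheaf $\CC$ \cite{DB}. Every analytic germ of a section of $\DB^3_X$ is then the exterior derivative of a section of $\DB^2_X$, and so is a K\"ahler form. The claim follows by faithful flatness.

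By Lemma \ref{lem:bounded}, we get $\nu\ge0$ on the completions $\widehat M$ and $\widehat M_+$, which are torsion-free over $\widehat R$.

\smallskip
\noindent\emph{Step 2: $\widehat M$ is a direct sum of modules $\Syz_j$ with $2\le j\le d$.} Let $\pi\colon\widetilde X\to X$ be a resolution that is an isomorphism away from $x$, such that $E=\pi^{-1}(x)_{\mathrm{red}}$ is a simple normal crossing divisor. By \cite[Example 7.25]{PS}, the complex $\bR\pi_*\Omega^b_{\widetilde X}(\log E)(-E)$ is $\DB^b_X$ for $b\ge1$. For $b=0$ it is the ideal sheaf of $x$, because $X$ is Du Bois. In particular it is a sheaf for $b=d-p$.

Let $A$ be the stalk of $\bR\pi_*\Omega^p_{\widetilde X}(\log E)$ at $x$. Then $A[d]$ is the Grothendieck dual of the stalk of that sheaf, so local duality gives
\begin{equation}\label{eq:A}
H^j_\fm(A)=0,\quad\text{and hence}\quad H^j(t;A)=0,\qquad\text{for } j<d .
\end{equation}
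There is a triangle $M\to A\to B\xrightarrow{+1}$, where $B=\bR\Gamma(E,\Omega^p_{\widetilde X}(\log E)|_E)$. Since $E$ maps to the reduced point $x$, the complex $B$ is a direct sum of shifts of $R/\fm$. So for $j<d$ both maps
\[
H^{j-1}(t;B)\to H^{j-1}_\fm(B)\to H^j_\fm(M)
\]
are surjective. Their composition factors through $H^j(t;M)$. Thus Theorem \ref{thm:Goto} applies to $\widehat M$.

It remains to see that $\depth M\ge2$, that is, $M=H^0(U,\Omega^p_U)$. By \eqref{eq:A}, any $\gamma\in H^0(U,\Omega^p_U)$ has logarithmic poles along $E$. Fix a component of $E$, and choose $g\in\fm$ with the smallest order $a\ge1$ along it. As logarithmic forms, K\"ahler $p$-forms vanish along this component to order at least $pa$. The form $g\gamma$ lies in $M$, so it is K\"ahler. Hence $\gamma$ vanishes to order at least $(p-1)a\ge1$. This holds for every component, so $\gamma\in M$.

\smallskip
\noindent\emph{Step 3: $\nu\ge1$ on each summand $\Syz_j\subset\widehat M$ with $j<d$.} If there is such a summand, then $d\ge3$, so $p<d$. The form $dt_i$ is a section of $\Omega^1_{\widetilde X}(\log E)(-E)$ near $E$. Therefore the map $dt_i\wedge-\colon M\to M_+$ factors through $A$ in the derived category. By \eqref{eq:A}, it induces zero on $H^j(t;-)$.

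The composition $\bigwedge^jT^d\twoheadrightarrow\Syz_j\subset\widehat M$ is a Koszul $j$-cocycle. Its product with $dt_i$ is thus a coboundary, and takes values in $(t_1,\dots,t_d)\widehat M_+$. So $\nu(dt_i\wedge\varphi)\ge1$ for all $\varphi\in\Syz_j$ and all $i$. As $p<d$, every coefficient of $\varphi$ is, up to sign, a coefficient of some $dt_i\wedge\varphi$. Hence $\nu(\varphi)\ge1$.

\smallskip
\noindent\emph{Step 4: conclusion.} Let $P_j\subset\Syz_j$ be generated by the images of the $\binom{d-1}{j-1}$ standard basis vectors of $\bigwedge^jT^d$ that involve the index $1$. The Koszul relations give $t_1\Syz_j\subset P_j$, so $P_j$ is free for reasons of rank. In the decomposition of $\widehat M$, replace each summand $\Syz_j$ with $j<d$ by $t_1^{-1}P_j$. The result is a free $T$-module $P\supset\widehat M$. By Steps 1 and 3, we have $\nu\ge0$ on $P$. This contradicts Lemma \ref{lem:disc}.
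\end{proof}

\section{Application to regularity criteria}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemma \ref{lem:reduction}, we may work in Setting \ref{setting} with $\delta=\delta_\eta$. The lower bound is Proposition \ref{prop:lower}. If $\delta\le d-2$, the upper bound is Proposition \ref{prop:upper}. If $\delta\ge d-1$, the lower bound gives $m\le d/2+1\le2d-3$, so $d+m\le3d-3\le3\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that $X$ is singular, and let $\eta$ be a generic point of $X_{\sing}$. Theorem \ref{thm:B} gives $2m-2\le3\delta_\eta-m$. Hence $m\le\delta_\eta\le\delta(X)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
By Theorem \ref{thm:B} with $m=2$, the codimension $d$ of any component of $X_{\sing}$ satisfies $4\le d\le3\delta(X)-2$. Each of the three hypotheses rules this out.
\end{proof}

\begin{remark}\label{rem:sharp}
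For $\delta(X)\le1$, the index $2$ in Theorem \ref{thm:A} cannot be lowered. The unions of the coordinate axes in $\Aff^2$ and $\Aff^3$ have analytic deviation $0$ and $1$ respectively. Both are seminormal curves, hence $K_1$-regular \cite{Vo2}.
\end{remark}

\section{Further questions}\label{sec:questions}

\noindent(1) We do not know whether Theorem \ref{thm:A} is optimal for $\delta(X)\ge2$. The strongest possible statement is not settled here.

\begin{question}
Is every $K_2$-regular affine variety regular?
\end{question}

By Theorem \ref{thm:B} and Lemma \ref{lem:reduction}, a negative answer would give a normal isolated complex singularity with $4\le d\le3\delta-2$. For $\delta=2$, only $d=4$ is left.

\medskip
\noindent(2) In Step 2 of the proof of Proposition \ref{prop:upper}, we met the inequality $d\ge3\delta+1$. Equality holds for the cones over $\mathbb P^1\times\mathbb P^2\subset\mathbb P^5$ and $G(2,5)\subset\mathbb P^9$. This suggests a question in the spirit of Hartshorne's conjecture on complete intersections, with no reference to $K$-theory.

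\begin{question}
Is a normal isolated singularity of dimension $d$ and analytic deviation $\delta$ a complete intersection whenever $d>3\delta+1$?
\end{question}

\end{document}
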